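\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SN}{\mathfrak{S}_N}
\newcommand{\hX}{\widehat{\mathbf X}}
\newcommand{\bY}{\bar{\mathbf Y}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\swap}{\mathrm{swap}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\id}{\mathrm{id}}

\title[A short proof of the fast-exchange limits]{Swapping and Switching:\\
A Short Proof of the Fast-Exchange Limits}
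\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60J25; 60J27, 60F17, 65C05}

\begin{document}

\begin{abstract}
D\'iaz-P\'erez and Mulet have described what happens when $N$ replicas
exchange their Markov dynamics at a diverging rate. The positions of the
replicas converge to an averaged Markov process, and the swapping process
converges, at finitely many times, to independent relabellings of that
process. We give a short proof of both statements under the same
hypotheses. It rests on one uniform estimate for the switching semigroup,
which follows from the contraction property and Dini's theorem. The
estimate identifies the limit of the positions, and iterating the resulting
one-step limit gives the law of the labels and the Markov property of both
limits. No averaging theorem, occupation measure, Poisson equation or
stochastic calculus is used. We also reduce the splitting of the decay rate
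at finite exchange rate to a single inequality.
\end{abstract}

\maketitle

\section{Introduction}

Parallel tempering runs $N$ replicas under different dynamics, called
\emph{species}, and lets them interact through random pairwise exchanges.
Listing the positions by species gives the \emph{swapping} process
$\mathbf X$. Listing them by replica gives a process $\hX$ which, with the
permutation $\Lambda$ that assigns species to replicas, forms the
\emph{switching} process. The permutation is called the \emph{label}. This
paper is about the limit in which all exchange rates are multiplied by
$s\to\infty$.

For Langevin replicas this is the infinite-swapping limit of
\cite{dupuis2012,lu2019}. D\'iaz-P\'erez and Mulet \cite{dm2026} treat
general species. Let $\nu_\by$ be the equilibrium of the label when the
positions are held at $\by$. They prove that $\hX^{(s)}$ converges as a
process to the Markov process $\bY$ whose generator is averaged over
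$\nu_\by$, and that
\begin{equation}\label{eq:intro-fdd}
 \bigl(\mathbf X^{(s)}_{t_1},\dots,\mathbf X^{(s)}_{t_J}\bigr)
 \Rightarrow\bigl(\Xi_1\bY_{t_1},\dots,\Xi_J\bY_{t_J}\bigr)
\end{equation}
for conditionally independent permutations $\Xi_i\sim\nu_{\bY_{t_i}}$, the
limit being again Markov. These are the two theorems of
\cite[Section~3.3]{dm2026}. Our aim is a simpler proof of them, and they
appear in full below as Theorems~\ref{thm:conv} and~\ref{thm:fdd}.

The proof in \cite{dm2026} averages over the label twice. The limit of the
positions comes from Kurtz's theorem on occupation measures
\cite{kurtz1992}, whose hypotheses are checked by stochastic calculus. That
limit is then used to couple the label, near a fixed time, to a second
label with frozen positions. A third argument, on locally uniform
convergence in the starting point, leads to \eqref{eq:intro-fdd}. The other
standard methods do not give the result directly. Perturbed test functions
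\cite{psv1977} control time integrals of the label, whereas
\eqref{eq:intro-fdd} concerns fixed times. The singular perturbation
theorem for semigroups \cite{kurtz1973}, \cite[Section~1.7]{ek1986} does
reach fixed times, but it asks for strongly continuous semigroups and a
range condition on the averaged operator, which are not among the
hypotheses of \cite{dm2026}.

We average only once, and before anything is known about the limit of the
positions. Let $R^s_t$ be the switching semigroup and $\QQ$ the generator
of the label with frozen positions. If $G$ is continuous, has compact
support and has mean zero under every $\nu_\by$, then
\begin{equation}\label{eq:intro-key}
 \|R^s_tG\|\ \le\ \|R^s_{r/s}G\|\ \xrightarrow[s\to\infty]{}\
 \|e^{r\QQ}G\|\ \xrightarrow[r\to\infty]{}\ 0
\end{equation}
in the supremum norm (Lemma~\ref{lem:key}). The inequality is the
contraction property. The first limit holds because the number of proposed
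exchanges in a time $r/s$ has a law that does not depend on $s$. The second
is Dini's theorem. By \eqref{eq:intro-key} the generator can be replaced by
its average in the martingale problem, which identifies $\bY$. It also
shows that the switching semigroup maps weakly convergent measures to
weakly convergent measures. Iterating this fact gives
\eqref{eq:intro-fdd} and the two Markov properties. Apart from basic facts
on weak convergence and finite chains, the only result we import is a
textbook tightness criterion, in which no fast variable appears.

The individual devices are classical. Rescaling time to resolve an initial
layer is a standard idea in singular perturbations of semigroups, see
\cite{kurtz1973} and \cite[Chapter~42]{bobrowski2016}. A short-time
comparison with the frozen chain is made in \cite{dm2026} and, for ordinary
differential equations, in \cite{goddard2023}. Averages of random products
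of operators go back to \cite{griego1969}, and the expansion over the
exchange clock appears in \cite[Appendix~B]{dm2026} for another purpose.
Passing from convergence of kernels to convergence of Markov chains is the
method of Karr \cite{karr1975}. Our contribution is to observe that
\eqref{eq:intro-key} holds without a Feller assumption and is enough for
the whole result.

Section~\ref{sec:setup} defines the processes and proves the two
finite-rate relations of \cite{dm2026} between them: the symmetrisation
identity, by essentially the original argument, and the splitting of the
decay rate, by a shorter one. Section~\ref{sec:fast} proves the limit
theorems. Two routine lemmas are checked in Appendix~\ref{app:rings}. No
result of \cite{dm2026} is assumed.

\medskip\noindent\textit{Notation.} We follow \cite{dm2026} where possible.
The symmetric group $\SN$ acts on $E^N$ by
$(\theta\bx)^{\theta(k)}=x^k$, and $\tau_{ab}$ is a transposition. The
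symbols $C_b$ and $C_c$ denote continuous functions that are bounded or
have compact support, $\|\cdot\|$ is the supremum norm, and $\Rightarrow$
is weak convergence. Spaces $D$ of c\`adl\`ag paths carry the $J_1$
topology.

\section{The two processes at finite rate}\label{sec:setup}

Let $E$ be a locally compact separable metric space. Each of the species
$1,\dots,N$ is a time-homogeneous Markov family of laws on
$D([0,\infty),E)$, measurable in the starting point. For $a<b$ let
$\gamma_{ab}:E^N\to[0,\infty)$ be bounded and measurable, with supremum
$\Gamma_{ab}$, and suppose that $\Gamma:=\sum_{a<b}\Gamma_{ab}>0$.

\begin{definition}[Swapping and switching]\label{def:processes}
The \emph{clock} at speed $s$ is a Poisson process of rate $s\Gamma$, whose
points are called \emph{rings}. Each ring independently selects a pair
$\{a,b\}$ with probability $\Gamma_{ab}/\Gamma$ and a uniform
$U\in[0,\Gamma_{ab}]$. It is \emph{accepted at} $\bx$ when
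$U\le\gamma_{ab}(\bx)$.
\begin{enumerate}
\item[(i)] In the \emph{swapping process} $\mathbf X$, coordinate $m$
follows species $m$. A ring that finds the process at $\bx$ and is accepted
at $\bx$ moves it to $\tau_{ab}\bx$.
\item[(ii)] In the \emph{switching process} $Z=(\hX,\Lambda)$ on
$\mathsf F:=E^N\times\SN$, coordinate $k$ follows species $\Lambda(k)$, and
$\Lambda$ changes only at rings. A ring that finds the process at
$(\by,\theta)$ and is accepted at $\theta\by$ moves it to
$(\by,\tau_{ab}\theta)$.
\end{enumerate}
At time $0$ and after every ring the coordinates start afresh. Given the
current state, they run independently of each other, of the clock and of
the past.
\end{definition}

A function on $E^N$ is also regarded as a function on $\mathsf F$ that
ignores the label. One ring acts on $Z$ by the Markov kernel
\[
 \JJ:=I+\Gamma^{-1}\QQ,\qquad
 \QQ F(\by,\theta):=\sum_{a<b}\gamma_{ab}(\theta\by)
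 \bigl[F(\by,\tau_{ab}\theta)-F(\by,\theta)\bigr].
\]
We write $P^s_t$ and $R^s_t$ for the transition operators of $\mathbf X$
and $Z$, so that $R^0_t$ describes the motion without exchanges. The
filtration generated by $Z$ and the clock is $(\FF_t)$.

\begin{lemma}\label{lem:markov}
Both processes are time-homogeneous Markov families with c\`adl\`ag paths,
and $Z$ is Markov for $(\FF_t)$. If $n$ is the number of rings in $(0,t]$
and $u_0,\dots,u_n$ are the lengths of the successive intervals into which
they cut it, then
\begin{equation}\label{eq:product}
 R^s_t=\EE\bigl[R^0_{u_0}\,\JJ R^0_{u_1}\cdots\JJ R^0_{u_n}\bigr].
\end{equation}
\end{lemma}

This is the usual piecing-out construction \cite{inw1966}. A proof is in
Appendix~\ref{app:rings}.

\subsection{The coupling and renumbering}

Put $\Phi(\by,\theta):=\theta\by$ and
$Q^\theta_t(\bx,B):=\PP_{(\bx,\id)}(\hX_t\in B,\ \Lambda_t=\theta)$.

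\begin{theorem}[Symmetrisation identity]\label{thm:sym}
Let $Z$ start at $(\bx_0,\theta_0)$. Then $\Lambda\hX$ is a swapping
process with the same clock, started at $\theta_0\bx_0$. Hence
\begin{equation}\label{eq:sym}
 R^s_t(f\circ\Phi)=(P^s_tf)\circ\Phi,\qquad
 P^s_t(\bx,\cdot)=\sum_{\theta\in\SN}\theta_*Q^\theta_t(\bx,\cdot).
\end{equation}
Moreover $(\sigma\hX,\Lambda\sigma^{-1})$ is a switching process for every
$\sigma\in\SN$.
\end{theorem}

\begin{proof}
Change variables from $(\by,\theta)$ to $(\bx,\theta)$ with
$\bx=\theta\by$. The switching rules now say that coordinate $m$ of $\bx$
follows species $m$, and that a ring accepted at $\bx$ leads to
$(\tau_{ab}\bx,\tau_{ab}\theta)$. For $\bx$ alone these are the swapping
rules. Taking expectations, and splitting according to $\Lambda_t$, gives
\eqref{eq:sym}. The rules also commute with
$(\bx,\theta)\mapsto(\bx,\theta\sigma^{-1})$, which in the old variables is
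$(\by,\theta)\mapsto(\sigma\by,\theta\sigma^{-1})$.
\end{proof}

\subsection{Splitting of the decay rate}

This subsection is not needed in Section~\ref{sec:fast}. Fix $s$ and drop
it from the notation. Let $\tilde\pi$ be an invariant probability of $Z$.
By \eqref{eq:sym}, $\pi:=\Phi_*\tilde\pi$ is invariant for $\mathbf X$. Let
$\Pi_\Phi$ be the orthogonal projection of $L^2(\tilde\pi)$ onto
$H_\Phi:=\{f\circ\Phi:f\in L^2(\pi)\}$, and let $\Pi_\perp:=I-\Pi_\Phi$.
Denote by $a(t)$, $b(t)$ and $c(t)$ the $L^2$ operator norms, on functions
of mean zero, of $P_t$, of $S^\perp_t:=\Pi_\perp R_t\Pi_\perp$ and of
$R_t$. Their decay rates $\lambda_\swap$, $\lambda_\perp$ and $\lambda_\rs$
are the suprema of the $\lambda\ge0$ for which they are
$O(e^{-\lambda t})$.

\begin{theorem}\label{thm:gap}
We have $a(t)\le c(t)$ for all $t$, and
$\lambda_\rs=\min(\lambda_\swap,\lambda_\perp)$.
\end{theorem}

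\begin{proof}
By \eqref{eq:sym}, $R_t$ preserves $H_\Phi$ and acts there as an isometric
copy of $P_t$. Hence $a\le c$ and $\Pi_\perp R_t=S^\perp_t$, so that
$b\le c$ as well. This gives
$\lambda_\rs\le\min(\lambda_\swap,\lambda_\perp)$. Since $R_t$ and both
projections preserve the functions of mean zero, the identity
$R_{2t}=(R_t\Pi_\Phi)R_t+R_tS^\perp_t$ yields
\[
 c(2t)\le\bigl(a(t)+b(t)\bigr)\,c(t).
\]
The function $c\le1$ is submultiplicative, so
$-t^{-1}\log c(t)\to\lambda_\rs$ by Fekete's lemma. Therefore
$2\lambda_\rs\ge\min(\lambda_\swap,\lambda_\perp)+\lambda_\rs$. This is the
reverse inequality when $\lambda_\rs<\infty$, and otherwise there is
nothing to prove.
\end{proof}

\section{The fast-exchange limit}\label{sec:fast}

We now let $s\to\infty$. The superscript $(s)$ on the processes is omitted
in the proofs.

\subsection{The frozen chain and the averaged generator}

Fix a space $\DD\subset C_c(E)$ that is stable under products and has a
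countable subset separating points. Assume also that, for $K$ compact
inside an open set $U$, some function of $\DD$ with values in $[0,1]$
equals $1$ on $K$ and is supported in $U$. Species $m$ comes with a linear
operator $A_m$ on $\DD$ such that $f(X_t)-\int_0^tA_mf(X_u)\dif u$ is a
martingale under that species, for every $f\in\DD$ and every starting
point.

Let $\DD_N$ be the algebra spanned by $1$ and the products
$f_1\otimes\dots\otimes f_N$ with $f_k\in\DD$. These products separate
points and have no common zero. By the Stone--Weierstrass theorem, every
function of $C_c(E^N)$ is thus a uniform limit of functions of $\DD_N$. For
$f\in\DD_N$ put
\[
 \LL f(\by,\theta):=\sum_{k=1}^N(A_{\theta(k)})_{(k)}f(\by),
 \qquad \LL1:=0,
\]
where the subscript $(k)$ indicates the coordinate acted on.

For fixed $\by$, the operator $\QQ$ generates a Markov chain on $\SN$, the
\emph{frozen chain}. When this chain has a unique invariant probability
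$\nu_\by$, we define
\[
 \bar F(\by):=\sum_{\theta\in\SN}\nu_\by(\theta)F(\by,\theta),\qquad
 \bar\LL f:=\overline{\LL f},\qquad
 \mathcal Wf:=\overline{f\circ\Phi}.
\]
Note that $\overline{fF}=f\bar F$ when $f$ ignores the label.

\subsection{Assumptions}

The hypotheses are those of \cite[Section~3.2]{dm2026}, where (F1) is
phrased equivalently through the sublevel sets of a proper function.

\begin{assumption}[Fast-exchange hypotheses]\label{ass:fast}\leavevmode
\begin{enumerate}
\item[(F1)] Given $T,\varepsilon>0$ and a compact $K_0\subset E^N$, there
is a compact $K\subset E^N$ such that
$\PP_z(\hX^{(s)}_t\in K\text{ for all }t\le T)\ge1-\varepsilon$ for all
$s>0$ and $z\in K_0\times\SN$.
\item[(F2)] The rates $\gamma_{ab}$ are continuous, and each $A_m$ maps
$\DD$ into $C_b(E)$.
\item[(F3)] Every frozen chain has a unique invariant probability. For
every initial law, the martingale problem for $(\bar\LL,\DD_N)$ has a
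solution in $D([0,\infty),E^N)$, unique in law.
\end{enumerate}
\end{assumption}

These hold from now on. If $\by_n\to\by$, every limit point of
$\nu_{\by_n}$ is invariant for the chain frozen at $\by$. Hence
$\by\mapsto\nu_\by$ is continuous, and $\bar F\in C_b(E^N)$ for
$F\in C_b(\mathsf F)$. The generators of the species enter only through the
following form of Dynkin's formula, proved in Appendix~\ref{app:rings}.

\begin{lemma}\label{lem:dynkin}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] For $f\in\DD_N$, the process
$f(\hX_t)-\int_0^t\LL f(Z_u)\dif u$ is an $(\FF_t)$-martingale.
\item[\textup{(ii)}] For $F\in C_c(\mathsf F)$, we have $\|R^0_uF-F\|\to0$
as $u\downarrow0$.
\end{enumerate}
\end{lemma}

\subsection{Limits of switching and of swapping}

Let $Z^{(s)}_0$ have any laws such that the law of $\hX^{(s)}_0$ converges
weakly to a probability $\bar\rho_0$. As Theorem~\ref{thm:sym} allows, we
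take $\mathbf X^{(s)}=\Phi(Z^{(s)})$. It is enough to prove each limit
along an arbitrary sequence $s\to\infty$, which we now fix. Along it the
initial positions are tight, so (F1) gives, for all $T,\varepsilon>0$, a
compact $K$ with
\begin{equation}\label{eq:cc}
 \inf_s\PP\bigl(\hX^{(s)}_t\in K\text{ for all }t\le T\bigr)
 \ge1-\varepsilon .
\end{equation}
Let $\bY$ solve the martingale problem for $\bar\LL$ with initial law
$\bar\rho_0$, and let $\bar P_t(\by,\cdot)$ be the law at time $t$ of the
solution started at $\by$.

\begin{theorem}\label{thm:conv}\leavevmode
\begin{enumerate}
\item[\textup{(i)}] We have $\hX^{(s)}\Rightarrow\bY$ in
$D([0,\infty),E^N)$ and in every $D([0,T],E^N)$. For species with
continuous paths the convergence also holds in $C([0,T],E^N)$. For each
$t>0$, $\bY_t=\bY_{t-}$ almost surely.
\item[\textup{(ii)}] The process $\bY$ is Markov with transition function
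$(\bar P_t)$. Every $\sigma\in\SN$ maps the law of the solution started at
$\by$ to that of the solution started at $\sigma\by$. In particular
$\bar P_t(f\circ\sigma)=(\bar P_tf)\circ\sigma$.
\end{enumerate}
\end{theorem}

All the averaging is done in the next lemma.

\begin{lemma}[Local equilibrium]\label{lem:key}
If $G\in C_c(\mathsf F)$ and $\bar G=0$, then $\|R^s_tG\|\to0$ for every
$t>0$. Consequently, for $F\in C_b(\mathsf F)$, $0\le v<t$ and
$\FF_v$-measurable variables $H^{(s)}$ with $|H^{(s)}|\le1$,
\begin{equation}\label{eq:local}
 \EE\bigl[H^{(s)}\,(F-\bar F)(Z^{(s)}_t)\bigr]\longrightarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $r>0$ and apply \eqref{eq:product} at time $r/s$. The number $n$ of
rings is Poisson with mean $\Gamma r$ for every $s$, so
$\EE\JJ^n=e^{r\QQ}$. Delete the factors $R^0_{u_i}$ from the product one by
one, beginning on the right. All factors being contractions, we get
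\[
 \bigl\|R^s_{r/s}G-e^{r\QQ}G\bigr\|
 \le\EE\sum_{j=0}^n\ \sup_{u\le r/s}\bigl\|(R^0_u-I)\JJ^jG\bigr\|.
\]
The kernel $\JJ$ has continuous coefficients and fixes the positions, so
$\JJ^jG\in C_c(\mathsf F)$. Each term therefore tends to $0$ by
Lemma~\ref{lem:dynkin}\,(ii). The sum is at most $2(n+1)\|G\|$, so its
expectation tends to $0$ too. Writing $R^s_t=R^s_{t-r/s}R^s_{r/s}$ for
large $s$, we conclude that
\[
 \limsup_{s\to\infty}\|R^s_tG\|\le\|e^{r\QQ}G\| .
\]

The functions $\by\mapsto\max_\theta|e^{r\QQ}G(\by,\theta)|$ are
continuous, vanish outside one compact set, and are non-increasing in $r$.
They tend pointwise to $|\bar G|=0$ as $r\to\infty$, because a finite chain
in continuous time with a unique invariant probability converges to it. By
Dini's theorem $\|e^{r\QQ}G\|\to0$, which proves the first claim.

For \eqref{eq:local}, take $K$ from \eqref{eq:cc} with $T=t$, and
$\chi\in C_c(E^N)$ with $\mathbf 1_K\le\chi\le1$. The first claim applies
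to $G:=\chi(F-\bar F)$. By the Markov property at $v$, the expectation in
\eqref{eq:local} has modulus at most
$\|R^s_{t-v}G\|+2\varepsilon\|F\|$.
\end{proof}

We use the following case of \cite[Theorems~3.9.1 and~3.9.4]{ek1986}. Let
$Y^n$ be c\`adl\`ag processes in a Polish space that satisfy compact
containment, as in \eqref{eq:cc}. Suppose that some subalgebra of $C_b$ is
dense for uniform convergence on compact sets, and that for each of its
elements $f$ there are progressive processes $\xi^n$, bounded uniformly in
$n$, for which $f(Y^n_t)-\int_0^t\xi^n_u\dif u$ is a martingale. Then the
laws of the $Y^n$ are relatively compact in $D$.

\begin{proof}[Proof of Theorem~\ref{thm:conv}\,\textup{(i)}]
By \eqref{eq:cc} and Lemma~\ref{lem:dynkin}\,(i), the criterion applies to
$\hX$ with the algebra $\DD_N$. Let $\mathbf Y$ be a limit point. Its
initial law is $\bar\rho_0$. Take $f\in\DD_N$, times
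$v_1,\dots,v_k\le v<t$, and $H:=\prod_ih_i(\hX_{v_i})$ with $h_i$
continuous and $|h_i|\le1$. By Lemma~\ref{lem:dynkin}\,(i),
\eqref{eq:local} and bounded convergence,
\[
 \EE\Bigl[H\Bigl(f(\hX_t)-f(\hX_v)-\int_v^t\bar\LL f(\hX_u)\dif u\Bigr)\Bigr]
 =\int_v^t\EE\bigl[H\,(\LL f-\bar\LL f)(Z_u)\bigr]\dif u\longrightarrow0 .
\]
If the times avoid the countably many fixed discontinuities of $\mathbf Y$,
the functional on the left is bounded and almost surely continuous at
$\mathbf Y$. It therefore has mean zero under the law of $\mathbf Y$, and
right continuity extends this to all times. So $\mathbf Y$ solves the
martingale problem for $\bar\LL$, and (F3) gives $\hX\Rightarrow\bY$.

For $f,g\in\DD_N$ and $v<t$, the martingale property gives
$\EE[g(\bY_v)(f(\bY_t)-f(\bY_v))]=O(t-v)$. Letting $v\uparrow t$ shows that
$(\bY_{t-},\bY_t)$ and $(\bY_{t-},\bY_{t-})$ give the same mean to every
$g\otimes f$. They thus have the same law, and $\bY_t=\bY_{t-}$ almost
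surely. It follows that restriction to $[0,T]$ and evaluation at fixed
times are almost surely continuous at $\bY$. Finally, if the species have
continuous paths then so does $\hX$, and the continuous paths form a closed
subset of $D([0,T],E^N)$ on which the $J_1$ topology is the uniform one.
\end{proof}

Part (ii) will come out of the computation of the finite-dimensional laws.

\begin{theorem}\label{thm:fdd}
Let $0<t_1<\dots<t_J$. Given $\bY$, draw $\Xi_1,\dots,\Xi_J$ independently,
$\Xi_i$ from $\nu_{\bY_{t_i}}$.
\begin{enumerate}
\item[\textup{(i)}] We have
$(Z^{(s)}_{t_i})_{i\le J}\Rightarrow(\bY_{t_i},\Xi_i)_{i\le J}$, and hence
\eqref{eq:intro-fdd}.
\item[\textup{(ii)}] The kernels $\bar P^\swap_r:=\bar P_r\mathcal W$,
$r>0$, are a Markov transition function. The limits in
\eqref{eq:intro-fdd} are the finite-dimensional laws that it generates from
the initial law $\bar\rho_0$.
\end{enumerate}
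\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:conv}\,\textup{(ii)}
and~\ref{thm:fdd}]
\emph{One step.} For $f\in C_b(E^N)$, Theorem~\ref{thm:conv}\,(i) gives
$R^s_rf(\by,\id)\to\bar P_rf(\by)$ at every $\by$. Hence $\bar P_r$ is a
measurable kernel. Integrating this limit against a probability $\mu$, and
using the same theorem with initial law $\mu\otimes\delta_\id$, shows that
the solution started from $\mu$ has law $\mu\bar P_r$ at time $r$.

Now let $\mu_s$ be finite measures on $\mathsf F$ whose first marginals
converge weakly to $\mu$. Then
\begin{equation}\label{eq:step}
 \mu_s(R^s_rF)\longrightarrow\mu(\bar P_r\bar F),
 \qquad F\in C_b(\mathsf F),\ r>0 .
\end{equation}
Indeed, if the $\mu_s$ are probabilities, we start $Z$ from them, replace
$F$ by $\bar F$ using \eqref{eq:local} with $H=1$, and apply
Theorem~\ref{thm:conv}\,(i). In general we divide by the total masses, the
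case $\mu=0$ being trivial.

\emph{Iteration.} Put $t_0:=0$ and $r_i:=t_i-t_{i-1}$. Take non-negative
$f_0\in C_b(E^N)$ and $F_1,\dots,F_J\in C_b(\mathsf F)$. Let $\mu^i_s$ be
the law of $Z_{t_i}$ weighted by
$f_0(\hX_0)\prod_{1\le j\le i}F_j(Z_{t_j})$. The first marginals of
$\mu^0_s$ converge to $\mu^0:=f_0\bar\rho_0$. If those of $\mu^{i-1}_s$
converge to $\mu^{i-1}$, then the Markov property of $Z$ and
\eqref{eq:step} give, for $f\in C_b(E^N)$,
\[
 \mu^i_s(f)=\mu^{i-1}_s\bigl(R^s_{r_i}(F_if)\bigr)
 \longrightarrow\mu^{i-1}\bigl(\bar P_{r_i}(\bar F_if)\bigr)=:\mu^i(f).
\]
By induction this holds for all $i$. For $i=J$ and $f=1$ it reads
\begin{equation}\label{eq:chain}
 \EE\Bigl[f_0(\hX_0)\prod_{i=1}^JF_i(Z_{t_i})\Bigr]\longrightarrow
 \bar\rho_0\Bigl(f_0\,\bar P_{r_1}\bigl(\bar F_1\,\bar P_{r_2}
 (\bar F_2\cdots\bar P_{r_J}\bar F_J)\bigr)\Bigr).
\end{equation}
By linearity the restriction on the signs can be dropped.

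\emph{Switching.} When the $F_i$ ignore the label, the left side of
\eqref{eq:chain} also tends to $\EE[f_0(\bY_0)\prod_iF_i(\bY_{t_i})]$, by
Theorem~\ref{thm:conv}\,(i). The equality of the two limits, for every
$\bar\rho_0$, says that $\bY$ is Markov with transition function
$(\bar P_t)$. For general $F_i$ and $f_0=1$, the right side of
\eqref{eq:chain} is therefore
\[
 \EE\prod_i\bar F_i(\bY_{t_i})=\EE\prod_iF_i(\bY_{t_i},\Xi_i).
\]
Products of bounded continuous functions determine weak convergence on
$\mathsf F^J$, and $\Phi$ is continuous, so Theorem~\ref{thm:fdd}\,(i)
follows. Next let $Z$ start at $(\by,\id)$. By Theorem~\ref{thm:sym},
$\sigma\hX$ is the position of a switching process started at
$(\sigma\by,\sigma^{-1})$. Its limit $\sigma\bY$ is thus the solution
started at $\sigma\by$, which completes Theorem~\ref{thm:conv}\,(ii).

\emph{Swapping.} Take $F=f\circ\Phi$ in \eqref{eq:step}. With $\mu_s$ the
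law of $Z_0$, we find that the law of $\mathbf X_{t_1}$ tends to
$\bar\rho_0\bar P^\swap_{t_1}$. With $\mu_s=\rho_s\otimes\delta_\id$ and
\eqref{eq:sym}, we find that $\rho_sP^s_r\Rightarrow\rho\bar P^\swap_r$ for
all finite measures $\rho_s\Rightarrow\rho$ on $E^N$. Since $\mathbf X$ is
Markov, the iteration above applies to it from time $t_1$ on, and gives,
for $f_i\in C_b(E^N)$,
\[
 \EE\prod_{i=1}^Jf_i(\mathbf X_{t_i})\longrightarrow
 \bar\rho_0\Bigl(\bar P^\swap_{r_1}\bigl(f_1\,\bar P^\swap_{r_2}
 (f_2\cdots\bar P^\swap_{r_J}f_J)\bigr)\Bigr).
\]
For a point mass $\bar\rho_0$, comparing the case $J=2$, $f_1=1$ with the
case $J=1$ gives
$\bar P^\swap_{r_1}\bar P^\swap_{r_2}=\bar P^\swap_{r_1+r_2}$. This proves
Theorem~\ref{thm:fdd}\,(ii).
\end{proof}

\appendix
\section{Conditioning on the ring times}\label{app:rings}

\begin{proof}[Proof of Lemma~\ref{lem:markov}]
A bounded interval contains finitely many rings, so the paths are
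c\`adl\`ag. Each piece of $Z$ is a copy of the motion without exchanges,
stopped at an independent exponential time. That copy has countably many
jumps, so it is almost surely continuous at this time, and the state found
by the ring is its value there.

Given the ring times, $Z$ therefore runs as the Markov family $R^0$,
interrupted at deterministic times by the kernel $\JJ$. The Markov property
of that family at fixed times gives
\[
 \EE\bigl[F(Z_{v+t})\mid\FF_v,\ \text{ring times}\bigr]
 =R^0_{u_0}\,\JJ R^0_{u_1}\cdots\JJ R^0_{u_n}F(Z_v),
\]
where $u_0,\dots,u_n$ are the lengths into which the rings cut $(v,v+t]$.
The vector $(n,u_0,\dots,u_n)$ is independent of $\FF_v$, and its law does
not depend on $v$. Averaging over it gives the homogeneous Markov property
and \eqref{eq:product}, which also shows measurability in the starting
point. The proof for $\mathbf X$ is identical, with its own motion and ring
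kernel.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dynkin}]
(i) We may take $f=f_1\otimes\dots\otimes f_N$. Start from $(\by,\theta)$
and suppose first that $s=0$. Each function $t\mapsto\EE f_k(\widehat X^k_t)$
is Lipschitz, with derivative $\EE A_{\theta(k)}f_k(\widehat X^k_t)$ almost
everywhere. The Leibniz rule and the independence of the coordinates give
\begin{equation}\label{eq:dynkin}
 \EE_{(\by,\theta)}\Bigl[f(\hX_t)-f(\hX_0)-\int_0^t\LL f(Z_u)\dif u\Bigr]=0 .
\end{equation}
For $s>0$, condition on the ring times and apply \eqref{eq:dynkin} to each
piece, from its own starting point. The rings do not move the positions, so
the increments of $f$ telescope, and \eqref{eq:dynkin} holds for every $s$.
With the Markov property this is the martingale property.

(ii) By \eqref{eq:dynkin}, $\|R^0_uf-f\|\le u\|\LL f\|$ for $f\in\DD_N$.
Each $F(\cdot,\theta)$ is a uniform limit of such functions, and $R^0_u$ is
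a contraction that leaves the label fixed. The claim follows.
\end{proof}

\end{document}
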